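\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\def\hG{{\hat G}}\def\hB{{\hat B}}\def\hT{{\hat T}}\def\hU{{\hat U}}
\def\hW{{\hat W}}\def\hw{{\hat w}}\def\hlambda{{\hat\lambda}}
\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}
\def\Li{{\mathcal L}}\def\Oc{{\mathcal O}}\def\Xc{{\mathcal X}}
\def\Fc{{\mathcal F}}\def\Ic{{\mathcal I}}
\def\Ho{{\rm H}^0}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newenvironment{remark}{\medskip\noindent{\bf Remark.}}{\medskip}

\begin{document}
\title{A short proof of two generalizations\\ of the PRV conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider complex connected reductive groups $G\subset\hG$. Montagard, Pasquier
and Ressayre extended the PRV conjecture, a theorem of Kumar and Mathieu, to
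restriction from $\hG$ to $G$. They also found further components of tensor
products. We deduce both of their theorems from one inequality between norms,
which comes from the Iwasawa decomposition. The required homomorphism is given
by a formula, and no Geometric Invariant Theory is needed. Apart from textbook
material, we quote only the fact that sections extend from unions of Schubert
varieties.
\end{abstract}

\section{Introduction}

\subsection{The PRV conjecture}

Fix a complex connected reductive group $G$, a Borel subgroup $B$ and a maximal
torus $T\subset B$, with Weyl group $W$. Write $V_G(\lambda)$ for the
irreducible module of highest weight $\lambda$, and $\overline\chi$ for the
dominant weight in the $W$-orbit of a character $\chi$ of $T$. The following
statement, named after Parthasarathy, Ranga Rao and Varadarajan, is a theorem
of S.~Kumar \cite{Ku} and O.~Mathieu \cite{Ma}.

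\bigskip\noindent{\it The PRV conjecture.}
If $\mu,\nu$ are dominant and $w\in W$, then $V_G(\mu)\otimes V_G(\nu)$
contains $V_G(\overline{\mu+w\nu})$.

\subsection{The two theorems}

Suppose that $G$ lies in a connected reductive group $\hG$. Choose a maximal
torus $\hT\supset T$ of $\hG$ and a Borel subgroup $\hB$ containing $\hT$ and
$B$. Let $\hW$ be the Weyl group of $\hG$, and let $\rho$ be the restriction of
characters from $\hT$ to $T$. For $\hw\in\hW$, let $X_\hw$ be the closure of the
orbit $X_\hw^\circ=G\hw\hB/\hB$ in $\hG/\hB$. A subvariety of $\hG/\hB$ is
{\it multiplicity free} when its class is a sum of distinct Schubert classes.

Our purpose is to give a simpler proof of the two main results of
P.-L.~Montagard, B.~Pasquier and N.~Ressayre in \cite{MPR}.

\begin{theo}\label{th:branch}
Let $\hlambda$ be a dominant weight of $\hT$ and let $\hw\in\hW$. If $X_\hw$ is
multiplicity free, then the $G$-module $V_\hG(\hlambda)$ contains
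$V_G(\overline{\rho(\hw\hlambda)})$.
\end{theo}

The diagonal subgroup of $\hG=G\times G$ gives back the PRV conjecture. For
this subgroup, the second theorem provides more components.

\begin{theo}\label{th:tensor}
Let $\mu,\nu$ be dominant weights of $T$, let $\alpha$ be a simple root, and
let $v,w\in W$ satisfy $\ell(s_\alpha v)>\ell(v)$ and
$\ell(s_\alpha w)>\ell(w)$. Let $k$ be an integer with
$$
0\leq k\leq\min\bigl(\langle v\mu,\alpha^\vee\rangle,
\langle w\nu,\alpha^\vee\rangle\bigr).
$$
If $\lambda=v\mu+w\nu-k\alpha$ is dominant, then $V_G(\mu)\otimes V_G(\nu)$
contains $V_G(\lambda)$.
\end{theo}

\subsection{About the proof}

Here is the argument for Theorem~\ref{th:branch}. Set
$\lambda=\rho(\hw\hlambda)$, and use Hermitian norms invariant under a maximal
compact subgroup $K$ of $G$ which contains that of $T$. Take unit vectors
$\xi\in V_\hG(\hlambda)$ of weight $\hw\hlambda$ and
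$e\in V_G(\overline\lambda)$ of weight $\lambda$. We want the rule
$$
g\xi\longmapsto ge\qquad(g\in G)
$$
to be the restriction of a linear map. Let $UT$ be a Borel subgroup for which
$\lambda$ is dominant, and write $g=\kappa ut\in KUT$. The element $u$ fixes
$e$, and it adds to $\xi$ a vector orthogonal to $\xi$. Hence
$$
\|ge\|=|\lambda(t)|\leq\|g\xi\|.
$$
This inequality shows that the rule is a well-defined section of a vector
bundle on $X^\circ_\hw$. It also shows that this section has no pole on
$X_\hw$. Since $X_\hw$ is multiplicity free, the section extends to $\hG/\hB$,
and by the Borel--Weil theorem the extension is a linear map. For
Theorem~\ref{th:tensor}, one replaces $UT$ by a minimal parabolic subgroup.

\subsection{Link with earlier work}

The idea of extending a section from $X_\hw$ comes from \cite{Ku} and
\cite{MPR}. What is new here is the construction of the section. In \cite{MPR},
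and in its sequel \cite{MPR2}, this takes three steps. Semistability gives a
section of some $n$-th power of the line bundle. The Frobenius decomposition
then gives a multiplicity one statement on the open orbit. Finally one extracts
an $n$-th root. The three steps are carried out once for each theorem, starting
from a lemma of Kostant for Theorem~\ref{th:branch} and from a theorem of Luna
for Theorem~\ref{th:tensor}. Lemma~\ref{lem:ineq} below replaces all of this.
The computation behind it is of a classical kind (compare \cite{Ko}), and the
use of norms in place of semistability goes back to Kempf and Ness \cite{KN}.

For the extension, \cite{MPR} quotes a theorem of M.~Brion \cite{Br03}. We
prove the part that we need in Section~\ref{sec:Brion}. The plan of that proof
is Brion's: a descending induction, which originates with Seshadri \cite{Se},
and a degeneration to a union of Schubert varieties. We run the induction on
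$\PP^1$-fibrations, as M.~Larson does in \cite{La}, and we degenerate a general
translate along a one-parameter subgroup, as one does for generic initial
ideals. Induced sheaves, Chow varieties and the Cohen--Macaulay property are
then unnecessary.

There are other approaches to tensor products. The PRV conjecture follows from
the path model \cite{Li} and from the geometric Satake correspondence
\cite{Ki}, and Montagard \cite{Mo} deduced Theorem~\ref{th:tensor} from the
path model. These works do not treat Theorem~\ref{th:branch}.

\section{Restriction to a subgroup}

\subsection{Setting}

We keep the notation of the introduction, and set $Y=\hG/\hB$ and
$V=V_\hG(\hlambda)$. A point $y=\hat g\hB/\hB$ determines a line
$D_y\subset V$, the image under $\hat g$ of the highest weight line. Let $\Li$
be the $\hG$-linearized line bundle on $Y$ with fibers $D_y^*$. By the
Borel--Weil theorem, restricting linear forms to the lines $D_y$ gives an
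isomorphism $V^*\simeq\Ho(Y,\Li)$.

Given $\hw\in\hW$, we put $x=\hw\hB/\hB$ and choose a non-zero vector
$\xi\in D_x$. It has weight $\hw\hlambda$. The isotropy group
$G_x=G\cap\hw\hB\hw^{-1}$ contains $T$.

\subsection{Subvarieties of the complete flag manifold}

Subvarieties are closed and irreducible. For $z\in\hW$, the Schubert variety
$Y_z=\overline{\hB z\hB/\hB}$ has dimension $\ell(z)$, and the opposite
Schubert variety $Y^z=\overline{\hB^-z\hB/\hB}$ has codimension $\ell(z)$. The
class of a subvariety $X$ of $Y$ can be written uniquely as
$[X]=\sum_z c_z(X)[Y_z]$, with integers $c_z(X)\geq0$.

A simple reflection $s\in\hW$ defines a minimal parabolic subgroup $\hat P_s$
and a $\PP^1$-bundle $\pi:Y\to\hG/\hat P_s$. As $s$ varies, the fibers of these
bundles form chains which join any two points of $Y$.

Fix $s$ and set $X'=\pi^{-1}\pi(X)$. If $X'=X$, put $d=0$. Otherwise
$\dim X'=\dim X+1$, and we let $d$ be the degree of the generically finite map
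$X\to\pi(X)$. In both cases $\pi^*\pi_*[X]=d[X']$. The class $\pi^*\pi_*[Y_z]$
equals $[Y_{zs}]$ if $zs>z$, and vanishes otherwise. Therefore
\begin{equation}\label{eq:class}
d\,[X']=\sum_{zs>z}c_z(X)\,[Y_{zs}].
\end{equation}
In particular, {\it if $X$ is multiplicity free and $X'\neq X$, then $d=1$ and
$X'$ is multiplicity free.}

\subsection{The statement}

We prove Theorem~\ref{th:branch} in the fuller form given in
\cite[Theorem~3]{MPR}.

\begin{theo}\label{th:full}
The $G$-module $V$ contains $V_G(\overline{\rho(\hw\hlambda)})$ in each of the
following cases:
\begin{enumerate}
\item\label{c:closed} the orbit $X^\circ_\hw$ is closed;
\item\label{c:minrank} $G$ is a spherical subgroup of $\hG$ of minimal rank;
\item\label{c:free} $X_\hw$ is multiplicity free;
\item\label{c:dual} $X_{\hw\hw_0}$ is multiplicity free, where $\hw_0$ is the
longest element of $\hW$.
\end{enumerate}
\end{theo}

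The main case is~\ref{c:free}, which is proved in
Sections~\ref{sec:ineq}--\ref{sec:proof}. Two of the others are immediate, as
in \cite{MPR}. In case~\ref{c:closed}, the group $G_x$ is parabolic and
solvable, hence a Borel subgroup of $G$. Its eigenvector $\xi$ generates the
required module. In case~\ref{c:dual}, apply case~\ref{c:free} to
$V^*=V_\hG(-\hw_0\hlambda)$ and $\hw\hw_0$. This gives an irreducible submodule
of $V^*$ with extremal weight $-\rho(\hw\hlambda)$, and we take its dual.

\subsection{The spherical case}

Recall that $G$ is {\it spherical of minimal rank} if it has finitely many
orbits in $Y$, and the isotropy group of a point of the open orbit contains a
maximal torus of $G$. The second condition is a restatement of
${\rm rk}(\hG/G)={\rm rk}\,\hG-{\rm rk}\,G$. By the Bruhat decomposition, the
diagonal of $G\times G$ is an example. The following known fact (see
\cite{Br01,Re}) reduces case~\ref{c:minrank} to case~\ref{c:free}.

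\begin{lemma}\label{lem:sph}
Let $G$ be spherical of minimal rank and let $y\in Y$. Then $G_y$ contains a
maximal torus of $G$, and $X=\overline{Gy}$ is multiplicity free.
\end{lemma}

\begin{proof}
We use descending induction on $\dim X$, the case $X=Y$ being clear. If
$X\neq Y$, there are simple reflections $s$ with $X'\neq X$. Take any of them.
Let $F\simeq\PP^1$ be the fiber of $\pi$ through $y$, and let $H$ be the
identity component of $G_{\pi(y)}$. The set $F\cap X$ consists of $d$ points,
so $H$ fixes each of them. The open $G$-orbit of $X'$ meets $F$ at some point
$y'\notin X$, and $Hy'$ is open in $F$. By induction, $G_{y'}$ contains a
maximal torus $T'$ of $G$. Then $T'\subset H\subset G_y$.

If $d\geq2$, then $H$ fixes two points of $F$, so it acts on $F$ through a
character. This character is trivial, because $T'$ fixes the third point $y'$.
That contradicts the openness of $Hy'$. Hence $d=1$.

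Now let $z\neq\hw_0$, and choose $s$ with $zs>z$. By \eqref{eq:class} and
induction, $c_z(X)=d\,c_{zs}(X')\leq1$.
\end{proof}

\subsection{An inequality}\label{sec:ineq}

Let $P=UL$ be a parabolic subgroup of $G$, with unipotent radical $U$ and Levi
subgroup $L\supset T$. It need not contain $B$. Let $E$ be an irreducible
$G$-module. Choose a maximal compact subgroup $K$ of $G$ containing that of
$T$, and $K$-invariant Hermitian norms on $V$ and $E$. Distinct weight spaces
of $T$ are then orthogonal.

\begin{lemma}\label{lem:ineq}
Let $\varphi:V\to E^U$ be an $L$-equivariant linear map, of operator norm $c$,
and put $e=\varphi(\xi)$. Then
\begin{equation}\label{eq:ineq}
\|ge\|\leq c\,\|g\xi\|\qquad\text{for all }g\in G.
\end{equation}
Moreover, there is a regular section $\sigma$ of $\Li\otimes E$ on
$X^\circ_\hw$ whose value at $gx$ is the linear map $D_{gx}\to E$ sending
$g\xi$ to $ge$.
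\end{lemma}

\begin{proof}
By the Iwasawa decomposition, $g=\kappa um$ with $\kappa\in K$, $u\in U$ and
$m\in L$. Take a central one-parameter subgroup of $L$ with positive weights on
the Lie algebra of $U$. The vector $m\xi$ is a weight vector for it, and
$um\xi-m\xi$ is a sum of vectors of larger weights. So $um\xi-m\xi$ is
orthogonal to $m\xi$, and
$$
\|ge\|=\|u\,\varphi(m\xi)\|=\|\varphi(m\xi)\|\leq c\,\|m\xi\|
\leq c\,\|um\xi\|=c\,\|g\xi\|.
$$

The group $G_x$ is connected. Indeed, by conjugacy of maximal tori, each of its
components contains an element $n$ normalizing $T$. The commutators of $n$ with
elements of $T$ lie in $T$, and they are unipotent because
$G_x\subset\hw\hB\hw^{-1}$. So $n$ centralizes $T$, and $n\in T$.

Let $\chi$ be the character by which $G_x$ acts on $\xi$. By \eqref{eq:ineq},
the regular map $h\mapsto\chi(h)^{-1}he$ is bounded on $G_x$, so it is
constant. Thus $G_x$ acts on $e$ and on $\xi$ by the same character. This is
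the condition for $\sigma$ to descend from $G$ to $G/G_x=X^\circ_\hw$.
\end{proof}

\subsection{Extension of sections}\label{sec:Brion}

We use the following classical consequence of Frobenius splitting, due to
A.~Ramanathan \cite[1.9, 1.13, 3.5, 3.7]{Ra}. It is also an ingredient of
\cite{Br03}.

\begin{theo}\label{th:Ram}
If $Z\subset Y$ is a union of Schubert varieties $Y_z$, with its reduced
structure, then every section of $\Li$ on $Z$ extends to $Y$.
\end{theo}

From it we derive the part of \cite[Theorem~1]{Br03} that we need.

\begin{prop}[Brion]\label{prop:ext}
A multiplicity free subvariety $X$ of $Y$ is normal, and every section of $\Li$
on $X$ extends to $Y$.
\end{prop}

Let $\hU$ and $\hU^-$ be the unipotent radicals of $\hB$ and $\hB^-$. Fix a
one-parameter subgroup $\tau$ of $\hT$ with positive weights on the Lie algebra
of $\hU$. To a subvariety $X$ of $Y$ we attach the variety
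$$
\Xc=\overline{\{(t,y)\in\CC^*\times Y\ :\ \tau(t)y\in X\}}\ \subset\ \CC\times Y.
$$
It is flat over $\CC$, and its part over $\CC^*$ is isomorphic to
$\CC^*\times X$. Let $X_0\subset Y$ be its scheme-theoretic fiber over $0$.

\begin{lemma}\label{lem:normal}
If $X$ is multiplicity free, then $\Xc$ is normal.
\end{lemma}

\begin{proof}
We use descending induction on $\dim X$, and may assume $X\neq Y$. Let
$f:\tilde\Xc\to\Xc$ be the normalization. The non-normal locus $N$ is the
support of $\Fc=f_*\Oc_{\tilde\Xc}/\Oc_\Xc$. Fix a simple reflection $s$, and
write $\pi$ also for ${\rm id}_\CC\times\pi$. We claim that $N$ is a union of
fibers of $\pi$.

The variety attached to $X'$ is $\pi^{-1}\pi(\Xc)$, a $\PP^1$-bundle over
$\pi(\Xc)$. This gives the claim if $X'=X$. Otherwise, \eqref{eq:class} and the
induction hypothesis show that $\Xc\to\pi(\Xc)$ is birational and that
$\pi(\Xc)$ is normal. Hence
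$$
\pi_*\Oc_\Xc=\Oc_{\pi(\Xc)}=\pi_*f_*\Oc_{\tilde\Xc}.
$$
Since $R^2\pi_*$ vanishes on coherent sheaves, $R^1\pi_*\Oc_\Xc$ is a quotient
of $R^1\pi_*\Oc_{\CC\times Y}=0$. It follows that $\pi_*\Fc=0$. If a fiber of
$\pi$ met $N$ in a non-empty finite set, then $\pi_{|N}$ would be finite over a
neighborhood of the corresponding point, and $\pi_*\Fc$ would not vanish. This
proves the claim.

As the claim holds for every $s$, the set $N$ is a union of sets
$\{t\}\times Y$. But $\dim N<\dim\Xc\leq\dim Y$, so $N$ is empty.
\end{proof}

\begin{lemma}\label{lem:limit}
If $X_0$ meets the cell $\hB z\hB/\hB$, then $X$ meets $Y^z$.
\end{lemma}

\begin{proof}
Let $y\in X_0$ lie in this cell. In the classical topology,
$(0,y)=\lim(t_n,y_n)$ with $t_n\neq0$ and $\tau(t_n)y_n\in X$. The cell is
contained in the open set $z\hB^-\hB/\hB$, which the action map identifies with
$(\hU\cap z\hU^-z^{-1})\times\hB^-z\hB/\hB$. So for large $n$ we have
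$y_n=u_np_n$, where $(u_n)$ converges in $\hU$ and $p_n\in Y^z$. In the product
$$
\tau(t_n)y_n=\bigl(\tau(t_n)u_n\tau(t_n)^{-1}\bigr)\cdot\tau(t_n)p_n,
$$
the first factor tends to $1$, and the second stays in the compact set $Y^z$.
Hence a subsequence converges to a point of $X\cap Y^z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
By Lemma~\ref{lem:normal}, $\CC^*\times X$ is normal, and so is $X$.

For the second assertion, we may replace $X$ by a general $\hG$-translate. By a
dimension count, $X$ then misses every $Y^z$ with $\ell(z)>\dim X$.
Lemma~\ref{lem:limit} shows that $X_0$ meets only cells of dimension at most
$\dim X$. The components of $X_0$ have dimension $\dim X$, so they are Schubert
varieties. Each has multiplicity one, because $[X_0]=[X]$. As a Cartier divisor
in the normal variety $\Xc$, the scheme $X_0$ has no embedded component. It is
therefore reduced.

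Both $\Oc_\Xc$ and the ideal sheaf $\Ic_\Xc$ are flat over $\CC$.
Semicontinuity and Theorem~\ref{th:Ram} give
$$
h^0(Y,\Ic_X\otimes\Li)+h^0(X,\Li)\leq
h^0(Y,\Ic_{X_0}\otimes\Li)+h^0(X_0,\Li)=h^0(Y,\Li).
$$
Thus the restriction map $\Ho(Y,\Li)\to\Ho(X,\Li)$ is onto.
\end{proof}

\subsection{Proof of Theorem~\ref{th:full}}\label{sec:proof}

Both theorems of the introduction follow from the next criterion, in which
$P=UL$ and $E$ are as in Section~\ref{sec:ineq}.

\begin{prop}\label{prop:crit}
Suppose that $X_\hw$ is multiplicity free, and that some $L$-equivariant linear
map $\varphi:V\to E^U$ does not vanish at $\xi$. Then $V$ contains $E$.
\end{prop}

\begin{proof}
Let $e$ and $\sigma$ be given by Lemma~\ref{lem:ineq}. Near any point of
$X_\hw$, trivialize $\Li$ by a regular choice of non-zero vectors
$\eta(y)\in D_y$. Then $\sigma$ becomes a rational function with values in $E$.
By \eqref{eq:ineq}, its norm at $y\in X_\hw^\circ$ is at most $c\|\eta(y)\|$.
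So it is locally bounded on the normal variety $X_\hw$. It therefore has no
polar divisor, and it is regular.

By Proposition~\ref{prop:ext}, $\sigma$ extends to an element $\Phi$ of
$\Ho(Y,\Li)\otimes E={\rm Hom}(V,E)$. This means that
$$
\Phi(g\xi)=ge\qquad\text{for all }g\in G.
$$
Hence $\Phi$ restricts to a non-zero $G$-homomorphism from the span of $G\xi$
to $E$. We conclude by complete reducibility.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:full} in case~\ref{c:free}]
Put $\lambda=\rho(\hw\hlambda)$ and $E=V_G(\overline\lambda)$. Take for $P$ a
Borel subgroup containing $T$ for which $\lambda$ is dominant. Then $L=T$, and
the lines $E^U$ and $\CC\xi$ both have weight $\lambda$. Identify them, and
apply Proposition~\ref{prop:crit} to a $T$-equivariant projection
$V\to\CC\xi$.
\end{proof}

\begin{remark}
The section $\sigma$ exists without any hypothesis on $X_\hw$, but it need not
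extend. Consider the example ${\rm SO}_3\subset{\rm SL}_3$ of \cite{MPR}, with
$V=\CC^3$, $\xi$ of weight zero for $T$, and $E=\CC$. Up to a scalar, $\sigma$
is a square root of the invariant quadratic form, so it does not come from a
linear form.
\end{remark}

\section{Tensor product decomposition}

\subsection{Proof of Theorem~\ref{th:tensor}}

We take $\hG=G\times G$, $V=V_G(\mu)\otimes V_G(\nu)$ and
$\hw=(v,s_\alpha w)$. By Lemma~\ref{lem:sph}, $X_\hw$ is multiplicity free. Let
$P=UL\supset B$ be the minimal parabolic subgroup attached to $\alpha$, and let
$E=V_G(\lambda)$. Then $E^U=V_L(\lambda)$.

The conditions on lengths say that the roots $v^{-1}\alpha$ and $w^{-1}\alpha$
are positive. So the extremal vectors of weights $v\mu$ in $V_G(\mu)$ and
$w\nu$ in $V_G(\nu)$ are highest weight vectors for $L$. Thus $V$ contains the
$L$-module
$$
M=V_L(v\mu)\otimes V_L(w\nu).
$$
The vector $\xi$ is the product of a highest weight vector $\xi_1$ of the first
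factor and a lowest weight vector of the second. It generates $M$: the raising
operator produces $\xi_1\otimes V_L(w\nu)$, and the lowering operator then
produces the rest.

By the Clebsch--Gordan formula, the inequalities on $k$ give a non-zero
$L$-homomorphism $\varphi:M\to V_L(\lambda)$. It cannot vanish at the generator
$\xi$. Extend $\varphi$ by zero on an $L$-stable complement of $M$ in $V$.
Proposition~\ref{prop:crit} now shows that $V$ contains $V_G(\lambda)$.\qed

\subsection{Other Levi subgroups}

The rank of $L$ mattered only for the Clebsch--Gordan formula. Let $L$ be any
standard Levi subgroup, with Weyl group $W_L$, and let $v,w$ have minimal
length in $W_Lv$ and $W_Lw$. Replace $s_\alpha$ by the longest element of $W_L$
in the proof above. For every weight $\lambda$ which is dominant for $G$, we
obtain
$$
V_L(\lambda)\subset V_L(v\mu)\otimes V_L(w\nu)
\quad\Longrightarrow\quad
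V_G(\lambda)\subset V_G(\mu)\otimes V_G(\nu).
$$
The case $L=T$ is the PRV conjecture. When the simple roots of $L$ are pairwise
orthogonal, these components were found in \cite{MPR2}. Transfers of this kind
are also studied by Belkale and Kiers in the appendix of \cite{Ki}.

\begin{thebibliography}{MPR11b}

\bibitem[Bri01]{Br01}
M.~Brion, \emph{On orbit closures of spherical subgroups in flag varieties},
Comment. Math. Helv. \textbf{76} (2001), 263--299.

\bibitem[Bri03]{Br03}
M.~Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Commutative
algebra (Grenoble/Lyon, 2001), Contemp. Math. \textbf{331}, Amer. Math. Soc.,
2003, 13--23.

\bibitem[KN79]{KN}
G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces},
Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. \textbf{732},
Springer, 1979, 233--243.

\bibitem[Kie19]{Ki}
J.~Kiers, \emph{A proof of the refined PRV conjecture via the cyclic
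convolution variety}, with an appendix joint with P.~Belkale, arXiv:1904.11543.

\bibitem[Kos73]{Ko}
B.~Kostant, \emph{On convexity, the Weyl group and the Iwasawa decomposition},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 413--455.

\bibitem[Kum88]{Ku}
S.~Kumar, \emph{Proof of the Parthasarathy--Ranga Rao--Varadarajan conjecture},
Invent. Math. \textbf{93} (1988), 117--130.

\bibitem[Lar26]{La}
M.~Larson, \emph{$F$-rationality of multiplicity-free subvarieties},
arXiv:2608.16999.

\bibitem[Lit94]{Li}
P.~Littelmann, \emph{A Littlewood--Richardson rule for symmetrizable Kac--Moody
algebras}, Invent. Math. \textbf{116} (1994), 329--346.

\bibitem[Mat89]{Ma}
O.~Mathieu, \emph{Construction d'un groupe de Kac--Moody et applications},
Compositio Math. \textbf{69} (1989), 37--60.

\bibitem[Mon13]{Mo}
P.-L.~Montagard, \emph{Composantes PRV g\'en\'eralis\'ees et chemins de
Littelmann}, arXiv:1301.2070.

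\bibitem[MPR11a]{MPR}
P.-L.~Montagard, B.~Pasquier and N.~Ressayre, \emph{Two generalizations of the
PRV conjecture}, Compositio Math. \textbf{147} (2011), 1321--1336;
arXiv:1004.2119.

\bibitem[MPR11b]{MPR2}
P.-L.~Montagard, B.~Pasquier and N.~Ressayre, \emph{Generalizations of the PRV
conjecture, II}, arXiv:1110.4621.

\bibitem[Ram87]{Ra}
A.~Ramanathan, \emph{Equations defining Schubert varieties and Frobenius
splitting of diagonals}, Publ. Math. IH\'ES \textbf{65} (1987), 61--90.

\bibitem[Res10]{Re}
N.~Ressayre, \emph{Spherical homogeneous spaces of minimal rank}, Adv. Math.
\textbf{224} (2010), 1784--1800.

\bibitem[Ses87]{Se}
C.~S.~Seshadri, \emph{Line bundles on Schubert varieties}, Vector bundles on
algebraic varieties (Bombay, 1984), Tata Inst. Fund. Res., 1987, 499--528.

\end{thebibliography}
\end{document}
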